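\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\noindent{\Large\scshape The largest diameter of planar flip-graphs}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\em Abstract.}
We determine asymptotically how far apart two triangulations of a planar point set can be. For $n$ points in general position, the known upper and lower bounds on the largest diameter of a flip-graph had leading terms $n^2$ and $n^2/4$. We show that the answer is $n^2/4+O(n^{7/4})$. More generally, the flip-graph of a Euclidean polygon, possibly with holes and punctures, has diameter at most $4h+k^2/4+O(k^{7/4})$, where $h$ counts the convex vertices and $k$ all the others.

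We also identify the only source of large diameter, namely long convex chains that are entirely visible from some point. As a consequence, the flip-graph of $n$ random points has expected diameter $O(n\log^2 n)$.

\section{Introduction}

A flip replaces one arc of a triangulation by the other diagonal of the quadrilateral around it. The triangulations of a given object, joined by flips, form its flip-graph, and the first metric question about this graph is the value of its diameter. For a convex polygon with $n>12$ vertices the diameter is $2n-10$. This was proven by Sleator, Tarjan and Thurston for large $n$ \cite{STT} and by Pournin in general \cite{Pournin}.

Parlier and Pournin \cite{PP17} asked what becomes of this theorem when the polygon is filled with something more complicated than a disc. Their fillings are topological surfaces, triangulated up to homeomorphism. They proved that with $h$ vertices on the boundary the diameter is at most $4h$ plus a constant that depends on the filling, and they found the growth rate in $h$ for two fillings. In this topological setting, $k$ labelled punctures contribute a term of order $k\log k$ \cite{DP}.

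The question is just as natural, and older, for Euclidean fillings. Here the polygon may have reflex vertices, holes and punctures, and arcs are straight. A single puncture or reflex vertex is considered in \cite{PP18}. At the other extreme lies the flip-graph $\F(P)$ of an arbitrary finite set $P$ of points in the plane, one of the basic objects of discrete and computational geometry \cite{BH,DRS}. Denote by $D(n)$ the largest diameter of $\F(P)$ over the sets of $n$ points in general position, that is, with no three on a line.

Lawson showed that $\F(P)$ is connected \cite{Lawson72}, and that the Delaunay triangulation can be reached by greedy flips \cite{Lawson77}. No arc is introduced twice in that process, so it takes at most $\binom n2$ steps (see \cite{DRS}). In the other direction, Hurtado, Noy and Urrutia \cite{HNU} studied the \emph{double chain}, made of two convex chains that bulge toward each other. Together, these results read as follows.

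\medskip
\noindent{\bf Theorem \cite{HNU,Lawson77}.} {\it For all $n\geq3$, $\lfloor (n-2)^2/4\rfloor\leq D(n)\leq n(n-1)$.}
\medskip

To our knowledge, neither leading constant has been improved since. Our main result closes the gap: the double chain is asymptotically extremal.

\begin{theorem}\label{thm:main}
The largest diameter of the flip-graph of $n$ points in general position in the plane satisfies
$$
D(n)=\frac{n^2}{4}+O(n^{7/4}).
$$
\end{theorem}

The paths that we build never remove an arc shared by their two ends. Geodesics need not have this property in the Euclidean setting, even with just one puncture \cite{PW}. It allows us to treat all Euclidean fillings at once. Call \emph{polygonal domain} a compact connected region bounded by finitely many disjoint simple polygons, together with finitely many punctures in its interior. Its vertices are those of the polygons and the punctures.

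\begin{theorem}\label{thm:domain}
Let $\Sigma$ be a polygonal domain whose vertices are in general position. If $h$ of them are convex and $k$ are reflex or are punctures, then
$$
\diam(\F(\Sigma))\leq 4h+\frac{k^2}{4}+O(k^{7/4}).
$$
The constant $1/4$ is optimal, both for simple polygons and for convex polygons with punctures.
\end{theorem}

This is the Euclidean counterpart of the general bound from \cite{PP17}, with the best possible dependence on the size of the filling. For simple polygons, a bound of the form $O(h+k^2)$ was obtained in \cite{HNU}.

Our method also shows which point sets can have a large diameter. A \emph{funnel} is a convex chain of points that bulges toward an apex, with no point between the chain and the apex (see Section \ref{sec:funnels}). Denote by $f(P)$ the largest number of points on the chain of a funnel in $P$. It is at most the size of the largest subset of $P$ in convex position.

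\begin{theorem}\label{thm:funnel}
If $P$ is a set of $n$ points in general position and $f=f(P)$, then
$$
\diam(\F(P))=O\!\left(fn\log\frac{2n}{f}\right).
$$
\end{theorem}

In particular, a quadratic diameter forces a convex chain of linear size. For $n$ uniform random points in a convex region, we deduce that the expected diameter is $O(n\log^2n)$. By comparison, the bound in terms of convex layers from \cite{HNU}, combined with \cite{Dalal}, gives $O(n^{5/3})$.

General position cannot be dropped from Theorem \ref{thm:main}: with collinear points, we exhibit diameters of $3n^2/8-O(n)$. We do not find the extremal constant in that case. Nor do our results bear on the conjectures about topological fillings made in \cite{PP17}.

Section 2 fixes notation and collects elementary tools. The upper bounds are proven in Section 3 and the lower bounds in Section 4. Section 5 contains the consequences of Theorem \ref{thm:funnel} and some questions.

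\section{Preliminaries}

The operations in this section are variations on standard ways of lowering the degree of a vertex and of introducing an arc by flips \cite{DRS,DGR,HNU,Lawson72}. We give proofs because we need precise counts.

\subsection{Basic setup}

Unless stated otherwise, $P$ is a set of $n\geq3$ points in general position. An \emph{arc} is a segment between two of its points, and a \emph{triangulation} is a maximal set of pairwise non-crossing arcs. All triangulations contain the sides of $\conv(P)$ and have the same number of arcs, which is less than $3n$. An interior arc can be flipped exactly when its two triangles form a convex quadrilateral, that is, when the angles of this quadrilateral at both ends of the arc are less than $\pi$.

A small perturbation of $P$ preserves the orientation of every triple. We therefore assume that no two arcs are parallel. When we choose a vertical direction, we do so in such a way that the points have distinct heights. The constants in the $O$ notation are absolute.

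Let $U$ and $V$ be two triangulations. Their arcs in $U\cap V$ are called \emph{common}. Set $u(U,V)=|U\setminus V|$, and let $\delta(U,V)$ be the length of a shortest path from $U$ to $V$ in $\F(P)$ that removes no common arc. We build such paths from both ends. To \emph{transform $(U,V)$ by $t$ flips} is to perform a total of $t$ flips in the two triangulations, none of which removes an arc of $U\cap V$. The resulting pair satisfies
$$
\delta(U,V)\leq t+\delta(U',V')\quad\mbox{and}\quad u(U',V')\leq u(U,V).
$$

Let $\Omega(U,V)$, or simply $\Omega$, be the union of the triangles of $U$ that are not triangles of $V$. Exchanging $U$ and $V$ does not change this region. It is bounded by common arcs and contains all the non-common ones. The points outside of it can be forgotten.

\begin{lemma}\label{lem:forget}
Let $Q$ be a subset of $P$ with at least three points that contains $P\cap\Omega(U,V)$. Then $Q$ has triangulations $U'$ and $V'$ such that $u(U',V')=u(U,V)$ and $\delta(U',V')=\delta(U,V)$.
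\end{lemma}
\begin{proof}
Take a maximal set of pairwise non-crossing arcs with ends in $Q$ that avoid the interior of $\Omega$. Add to it the arcs of $U$, respectively of $V$, contained in $\Omega$. An arc that meets the interior of $\Omega$ is one of the added arcs or crosses one, so we get two triangulations of $Q$. They differ by the same arcs as $U$ and $V$. For either pair, a path that keeps the common arcs is just a sequence of flips inside $\Omega$ that keeps the common arcs there.
\end{proof}

\subsection{Funnels}\label{sec:funnels}

A \emph{funnel} of size $j$ with apex $v$ is a sequence $w_1,\dots,w_j$ of points that appear in this order around $v$ within an angle less than $\pi$, such that the triangles $vw_iw_{i+1}$ contain no other point of $P$, and $w_i$ is inside the triangle $vw_{i-1}w_{i+1}$ whenever $1<i<j$. We call $w_2,\dots,w_{j-1}$ its \emph{inner points}. When $j\geq3$, the points $w_1,\dots,w_j$ are the consecutive vertices of a convex polygon, and $w_i$ is inside the triangle $vw_rw_s$ whenever $r<i<s$.

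\begin{lemma}\label{lem:push}
Let $vp$ and $vq$ be arcs of a triangulation, and let $A$ be the angle less than $\pi$ that they form.
\begin{enumerate}
\item[(i)] One can successively flip arcs incident to $v$ inside $A$ until the neighbors of $v$ in $A$, from $p$ to $q$, form a funnel.
\item[(ii)] If these neighbors form a funnel, then the arcs that join them to $v$ belong to every triangulation that contains $vp$ and $vq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=w_1,\dots,w_j=q$ be these neighbors, and let $1<i<j$. The quadrilateral around $vw_i$ is convex at $v$. Hence this arc can be flipped unless $w_i$ is inside $vw_{i-1}w_{i+1}$. Each such flip decreases $j$, which proves (i).

In a funnel, the union of the triangles at $v$ has an angle greater than $\pi$ at $w_i$. So every triangulation has an arc that leaves $w_i$ within this angle. This arc does not meet $\conv\{w_1,\dots,w_j\}$ again. If it crosses neither $vp$ nor $vq$, it must end at $v$.
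\end{proof}

Around each point, the common arcs of a pair $(U,V)$ cut $\Omega$ into angles. Those less than $\pi$ are the \emph{corners} of the pair. The \emph{weight} of a corner is the total number of arcs of $U$ and of $V$ that start inside it. All the angles at the highest point of $\Omega$ are corners. In particular, there is a corner as soon as $U\neq V$.

\begin{lemma}\label{lem:corner}
Consider a corner of weight $t$ at a point $v$. By at most $t$ flips of arcs incident to $v$ inside it, one can make all the triangles in this corner common. This decreases $u$.
\end{lemma}
\begin{proof}
Let $vp$ and $vq$ bound the corner. Apply Lemma \ref{lem:push}(i) in both triangulations. By (ii), the two funnels coincide. If they have an inner point, the arc from $v$ to this point is a new common arc. Otherwise $pq$ is common. It was not before, since $vpq$ was not a common triangle.
\end{proof}

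We say that the corner has been \emph{cleared}.

\subsection{Caps}

A \emph{cap} is the set of the points of $P$ on one side of a line $\ell$ that avoids $P$. We think of $\ell$ as horizontal and of the cap as lying above it.

\begin{lemma}\label{lem:finish}
Let $X$ be a cap with $K$ points. Assume that $U$ and $V$ have a total of $L$ non-common arcs incident to $X$. By at most $KL$ flips of arcs incident to $X$, one can transform $(U,V)$ into a pair in which all the arcs incident to $X$ are common.
\end{lemma}
\begin{proof}
Consider the points of $X$ from top to bottom, and clear the corners at each of them. When $x$ is reached, no higher point belongs to $\Omega$, so every non-common arc at $x$ is inside a corner. Each flip removes a non-common arc incident to $X$ and introduces only one arc. Hence the number of such arcs never exceeds $L$, and each point of $X$ costs at most $L$ flips.
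\end{proof}

As $L\leq 6n$, this never takes more than $6Kn$ flips. With $X=P$ we get $\delta(U,V)\leq 6n^2$.

\begin{lemma}\label{lem:insert}
Let $X$ be a set of $K$ points and $\sigma$ an oriented arc. Assume that each arc of $U$ that crosses $\sigma$ has its end on the left of $\sigma$ in $X$. Then $\sigma$ can be introduced into $U$ by at most $Kn$ flips, each of which removes an arc that is incident to $X$ and crosses $\sigma$.
\end{lemma}
\begin{proof}
Among the left ends of the arcs that cross $\sigma$, let $v$ be the farthest from the line of $\sigma$. Consider a maximal sequence of arcs at $v$ that cross $\sigma$ consecutively. Let $vp$ and $vq$ be the arcs just before and after them around $v$. Each of $p$ and $q$ is an end of $\sigma$ or the left end of a crossing arc. By the choice of $v$, the angle from $vp$ to $vq$ that contains the sequence is less than $\pi$.

Apply Lemma \ref{lem:push}(i) to this angle. The triangle $vpq$ contains no point on the right of $\sigma$, so the whole sequence is removed. Any new arc that crosses $\sigma$ has left end $p$ or $q$. Repeating this, we remove all the crossing arcs at $v$ in at most $n$ flips, without creating a new left end. After at most $K$ such rounds no arc crosses $\sigma$.
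\end{proof}

\section{Upper bounds}

Let us outline the proof of Theorem \ref{thm:main}. We want to make all the arcs at a cap of $K$ points common in about $Kn/2$ flips, and then forget this cap. We do so with a procedure, the sweep, in which each point outside the cap pays for a convex chain within the cap.

We compare two opposite caps and show that a typical point pays about $K$ in total, for both caps and both triangulations. There are two reasons for this. If the point is joined to the same cap in $U$ and in $V$, its two chains are nearly disjoint. If it is joined to opposite caps, its two chains bulge to the same side, and for a well chosen vertical direction such chains cover at most about half of the two caps. The cheaper cap then costs about $Kn/2$.

\subsection{Sweeping below a cap}

Fix a triangulation $U$, a set $G\subset U$ that contains the sides of $\conv(P)$, and a cap $X$ with $K$ points, $0<K<n$, above a line $\ell$.

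The arcs of $U$ that cross $\ell$ are the \emph{rungs}. We order them from left to right along $\ell$. Two consecutive rungs are sides of a triangle, called \emph{upper} if it has two vertices in $X$ and \emph{lower} otherwise. Since $X$ spans fewer than $3K$ arcs, there are at most $6K$ upper triangles.

The third sides of the lower triangles form a walk, the \emph{floor}. When it is traversed in order, these triangles are on the left-hand side. The floor may visit a point several times, and we call each visit a \emph{node}. Each node carries a non-empty block of consecutive rungs. It is \emph{fixed} if one of them is in $G$, and \emph{free} otherwise. The first and last nodes are fixed.

Any other node has a left and a right neighbor along the floor. Its \emph{angle} is the one between its two floor arcs that contains its rungs, and the node is \emph{convex} or \emph{reflex} accordingly. A node that is lower than both of its neighbors is convex.

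\begin{lemma}\label{lem:floor}
Flipping an arc incident to $X$ does not change the floor, unless this arc is the only rung of a convex node. In that case the node is deleted, its two neighbors become adjacent, and their angles shrink.
\end{lemma}
\begin{proof}
Suppose that the arc has both ends in $X$. As the new arc crosses it, the quadrilateral has at most one vertex below $\ell$, and no lower triangle is removed or created. Now suppose that the arc is a rung. If both of its triangles are upper, the same holds. If exactly one is lower, it is replaced by a lower triangle on the same floor arc. If both are lower, we are in the exceptional case of the statement.
\end{proof}

We now explain how to delete any convex free node $s$. Let $a$ and $b$ be its left and right neighbors.

\medskip
\noindent\underline{Step 1}. Apply Lemma \ref{lem:push}(i) between the first and last rungs of $s$. Each flip decreases the number of upper triangles. The upper ends $x_1,\dots,x_j$ of the remaining rungs of $s$, from left to right, form a funnel with apex $s$. We call their set the \emph{trace} of $s$.

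\medskip
\noindent\underline{Step 2}. No inner point $x_i$ is higher than both $x_{i-1}$ and $x_{i+1}$, since it lies in the triangle $sx_{i-1}x_{i+1}$. So the heights decrease down to some $x_m$ and then increase. Flip $sx_1,\dots,sx_{m-1}$, then $sx_j,\dots,sx_{m+1}$, and finally $sx_m$.

\medskip
The $j$ flips of Step 2 are possible. Indeed, each quadrilateral is convex at $s$ because the node $s$ is convex, and the other end of the flipped arc is its highest vertex. These flips delete $s$ and do not change the number of upper triangles. They add rungs from $a$ to $x_2,\dots,x_m$, and rungs from $b$ to $x_m,\dots,x_{j-1}$, the latter just before the former first rung $bx_j$ of $b$.

The \emph{sweep} of $U$ below $X$ repeatedly deletes \emph{a lowest} convex free node, until there is none. Its basic properties are as follows.

\begin{lemma}\label{lem:sweep}
The sweep removes only rungs, and none of those in $G$. Its number of flips is at most $6K$ plus the sum of the sizes of the traces, and in particular is $O(Kn)$. At the end all the free nodes are reflex, and if there are $q$ of them, at most $q+9K$ arcs incident to $X$ lie outside of $G$.
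\end{lemma}
\begin{proof}
There are at most $6K$ flips in all the Steps 1, and fewer than $3n$ nodes. For the last assertion, a node with $t$ rungs accounts for $t-1$ upper triangles, and each fixed node has a rung in $G$. So at most $q+6K$ rungs lie outside of $G$. Fewer than $3K$ arcs have both ends in $X$.
\end{proof}

\subsection{A general upper bound}

The sweep already yields our bound in terms of funnels.

\begin{proof}[Proof of Theorem \ref{thm:funnel}]
If $n\leq 3f$, the diameter is at most $6n^2\leq18fn$. Otherwise, split $P$ by a horizontal line into an upper half $X$ and a lower half $Y$. Let $G$ consist of the sides of $\conv(P)$, so that only the first and last nodes are fixed.

Sweep a triangulation $U$ below $X$. Since traces are funnels, this takes $O(fn)$ flips. The points, arcs and triangles spanned by $Y$ form a connected set, whose boundary angles are now all less than $\pi$. This set is therefore $\conv(Y)$. Next, turn the plane upside down and sweep with respect to $Y$. By Lemma \ref{lem:floor}, the first floor is not affected. Hence $O(fn)$ flips lead from $U$ to a triangulation $U'$ that contains the boundaries of $\conv(X)$ and $\conv(Y)$. Obtain $V'$ from a second triangulation $V$ in the same way.

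Let $H$ be the region of $\conv(P)$ between the two hulls, and let $W$ agree with $V'$ on $H$ and with $U'$ elsewhere. In any triangulation of $H$, the rungs at a given point end at consecutive vertices of the opposite hull, and these form a funnel. So $\delta(U',W)\leq 6fn$, by clearing at most $3n$ corners of weight at most $2f$.

It remains to go from $W$ to $V'$ within $\conv(X)$ and $\conv(Y)$. Thus
$$
\diam(\F(P))\leq\diam(\F(X))+\diam(\F(Y))+O(fn).
$$
Funnels of $X$ and of $Y$ are funnels of $P$. The recursion reaches sets of at most $3f$ points after $O(\log(2n/f))$ levels, each of which costs $O(fn)$.
\end{proof}

\subsection{East and west chains}

List the points of a set by increasing height. The set is an \emph{east chain} if each point other than the first and last lies to the east of the segment between its predecessor and its successor. \emph{West chains} are defined symmetrically. A subset of an east chain is an east chain, and likewise for west chains. Hence an east chain and a west chain share at most two points.

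The next lemma is the reason why the sweep deletes a lowest convex node.

\begin{lemma}\label{lem:chain}
Let $a$ be a free node of $U$ with a single rung, whose right neighbor $a^+$ is higher than $a$. Assume that there is an arc $ay$ that crosses no arc of $G$, where $y$ is lower than $a$ and strictly to the west of the line $aa^+$. If the sweep deletes $a$, then the trace of $a$ is an east chain.
\end{lemma}
\begin{proof}
We first show that no node higher than $a$ is deleted before $a$. Otherwise, consider the moment just before this first happens. Then $a^+$ is still the right neighbor of $a$, and every free node that is not higher than $a$ is reflex.

A reflex node whose right neighbor is higher has a lower left neighbor. Going back along the floor from $a$ until we meet a fixed node, we find an ascending path $c_0,c_1,\dots,c_t=a,a^+$, where $c_0$ is fixed and $c_1,\dots,c_t$ are reflex. This path turns clockwise at each of $c_1,\dots,c_t$. So it lies weakly to the east of the line $aa^+$.

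Let $g\in G$ be a rung of $c_0$, and consider the triangles between $g$ and the first rung of $a^+$. The angle of $a$ is reflex, so it contains the half-plane to the west of the line $aa^+$. Hence $ay$ starts inside one of these triangles. As it descends, it meets neither an arc within $X$ nor a rung of $a^+$. It does not meet the path $c_0,\dots,a^+$ again, and it does not cross $g$. Therefore it never leaves these triangles, and $y$ is one of their vertices. This is absurd, since all of their vertices are in $X$ or on the path.

It follows that $a$ only receives rungs from deletions of its left neighbors. Such a deletion adds rungs to points $x_m,\dots,x_{j-1}$ just before the first rung $ax_j$, and the heights of $x_m,\dots,x_j$ increase. So at all times, the upper ends of the rungs of $a$ have increasing heights from left to right.

In particular, the trace $z_1,\dots,z_r$ of $a$ is ascending and in clockwise order around $a$. Thus $a$ is to the east of each line $z_{i-1}z_{i+1}$. So is $z_i$, because it is inside the triangle $az_{i-1}z_{i+1}$.
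\end{proof}

Now assume that $n>2K$. For a given vertical direction, let $X^+$ and $X^-$ consist of the $K$ highest and of the $K$ lowest points. Let $e^\pm$ and $w^\pm$ be the largest sizes of an east chain and of a west chain in $X^\pm$. A rotating line argument balances these numbers.

\begin{lemma}\label{lem:balance}
There is a vertical direction for which $e^++e^-\leq K+4$ and $w^++w^-\leq K+4$.
\end{lemma}
\begin{proof}
For every direction, $e^++w^+$ and $e^-+w^-$ are at most $K+2$. It is therefore enough to find one for which $\Delta=e^++e^--w^+-w^-$ satisfies $|\Delta|\leq4$.

Rotate the vertical direction through an angle $\pi$. This exchanges the two caps, and east with west, so it changes $\Delta$ into $-\Delta$. Whether a triple is an east chain depends only on its orientation and on the order of its heights. So $\Delta$ only changes when two points exchange their places in the order of heights, which happens for one pair at a time. Removing this pair from a chain leaves a chain of the same type in the same cap. Hence each of the four numbers changes by at most $2$, and $\Delta$ by at most $8$. The result follows.
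\end{proof}

\subsection{Removing a cap}

This subsection is devoted to our main estimate.

\begin{proposition}\label{prop:round}
Let $K\geq1$ and $n\geq2K+3$. Any pair of triangulations of $P$ can be transformed in one of the following two ways:
\begin{enumerate}
\item[(a)] by $O(Kn)$ flips, so that $u$ decreases by at least $K^2$;
\item[(b)] by at most $Kn/2+O(n+K^4)$ flips, so that all the arcs incident to some cap with $K$ points are common.
\end{enumerate}
\end{proposition}

Choose the vertical direction by Lemma \ref{lem:balance}, and set $Z=X^+\cup X^-$. Everything said above about caps applies to $X^-$ after a reflection in a horizontal line. This reflection preserves east and west.

We first prepare the pair. As long as one of the triangulations has a non-common arc incident to $Z$ whose flip introduces an arc not incident to $Z$, we perform this flip. This stops after at most $6n$ flips. Call $(U,V)$ the resulting pair, and set $G=U\cap V$. The following definitions are given for $U$ and apply equally to $V$.

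A non-common arc of $U$ incident to $Z$ is \emph{regular} if each of its two triangles has only one vertex in $Z$, and \emph{irregular} otherwise. At most $12K$ triangles have two or more vertices in $Z$, so there are $O(K)$ irregular arcs.

If $xa$ is regular and $x\in Z$, we say that $x$ \emph{holds} $a$ in $U$. By the preparation, $xa$ cannot be flipped. Its quadrilateral is convex at $x$, which is its highest or lowest vertex, so it is reflex at $a$. Two such quadrilaterals at $a$ would share a triangle, and this triangle has only one vertex in $Z$. Therefore a point is held by at most one point in $U$.

Consider a maximal sequence $xw_2,\dots,xw_{j-1}$ of regular arcs that are consecutive around a point $x\in Z$, together with the arcs $xw_1$ and $xw_j$ on either side of it. Then $w_1,\dots,w_j$ is a funnel that avoids $Z$. We call it an \emph{arch} of $U$. By Lemma \ref{lem:push}(ii), $xw_1$ and $xw_j$ are not both common, so one of them is irregular. Hence there are $O(K)$ arches.

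We now consider four sweeps, each starting from the prepared pair: those of $U$ and of $V$, with respect to $X^+$ and to $X^-$. If $x$ holds $a$ in $U$, then $xa$ is the only rung of a free reflex node for the cap that contains $x$. We refer to this node as the node of $a$, and denote its trace by $\tau_U(a)$. If this node is never deleted, or if $a$ is not held in $U$, we set $\tau_U(a)=\emptyset$. Every other free node has an irregular rung, so there are $O(K)$ of them. By Lemma \ref{lem:sweep}, the total number of flips in the four sweeps is at most
\begin{equation}\label{eq:total}
\sum_{a\in P}\bigl(|\tau_U(a)|+|\tau_V(a)|\bigr)+O(K^2).
\end{equation}

The next two lemmas deal with the points that are held in both triangulations.

\begin{lemma}\label{lem:opposite}
Consider the points $a$ that are held by one cap in $U$ and by the other cap in $V$. All but $O(K^2)$ of them satisfy $|\tau_U(a)|+|\tau_V(a)|\leq K+4$.
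\end{lemma}
\begin{proof}
By symmetry, it suffices to consider an arch $\alpha$ of $U$ with apex $x\in X^+$ and an arch $\beta$ of $V$ with apex $y\in X^-$. There are $O(K^2)$ such pairs. Let $S$ be the set of the inner points shared by $\alpha$ and $\beta$. We show that at most eight points of $S$ violate the inequality.

Say that a point \emph{sees} a side of a convex polygon if the line of this side separates it from the polygon. The point $y$ is outside of $\conv(\alpha)$, and the sides that it sees are consecutive. So only two vertices of $\conv(\alpha)$ are incident to exactly one side seen by $y$.

Suppose that $y$ sees neither side of $\conv(\alpha)$ at some $a\in S$. Then the arc $ay$ starts inside $\conv(\alpha)$. If $a$ were between two other points $a'$ and $a''$ of $S$ along $\beta$, it would be inside the triangle $ya'a''$. The line $ya$ would then meet the segment $a'a''$ beyond $a$. So this line would contain points of $\conv(\alpha)$ on both sides of the vertex $a$, which is impossible. Hence $a$ is the first or last point of $S$ along $\beta$.

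The same argument applies to $x$ and $\conv(\beta)$. After discarding at most eight points of $S$, we may thus assume that $x$ and $y$ both see the two sides of $\conv(\alpha)$ and the two sides of $\conv(\beta)$ at $a$.

Assume that $a$ is to the east of the line $xy$. Let $a^+$ be the right neighbor of the node of $a$ in $U$. Both $x$ and $y$ are on the left-hand side of the line oriented from $a$ to $a^+$. So is the point of the segment $xy$ at the height of $a$, which is due west of $a$. Therefore $a^+$ is higher than $a$, and $y$ is to the west of this line. The arc $ay$ belongs to $V$, so it crosses no arc of $G$. By Lemma \ref{lem:chain}, $\tau_U(a)$ is an east chain in $X^+$.

After a reflection in a horizontal line, the same reasoning shows that $\tau_V(a)$ is an east chain in $X^-$. The two sizes sum to at most $e^++e^-\leq K+4$. If $a$ is to the west of the line $xy$, the mirror argument gives the bound $w^++w^-\leq K+4$.
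\end{proof}

\begin{lemma}\label{lem:same}
Assume that some $x\in Z$ belongs to $\tau_U(a)\cap\tau_V(a)$ for at least $K^2+2$ inner points $a$ of a single arch of $U$. Then conclusion (a) of Proposition \ref{prop:round} holds.
\end{lemma}
\begin{proof}
Let $X$ be the cap that contains $x$, and let $a$ and $a'$ be the two extreme such points along the arch. We shall make $xa$ and $xa'$ common.

Run the sweep of $U$ with respect to $X$ until it selects the node of $a$ or that of $a'$, say the former. Stop after Step 1 for this node. The current triangulation contains $xa$. If the sweep went on, it would reach a triangulation that contains $xa'$. Hence, by Lemma \ref{lem:sweep}, all the arcs that currently cross $xa'$ are rungs outside of $G$.

Two rungs that cross $xa'$ consecutively share an end, so their upper ends are on the same side of $xa'$. Lemma \ref{lem:insert} therefore introduces $xa'$ in at most $Kn$ flips. These flips remove neither $xa$, nor an arc of $G$, nor an arc incident to $a'$.

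Proceed in the same way in $V$, so that $xa$ and $xa'$ are common. Then apply Lemma \ref{lem:finish} to $X$. In total, we have used $O(Kn)$ flips.

All the flips performed in $U$ removed arcs incident to $X$, so Lemma \ref{lem:floor} applies to each of them. The nodes of $a$ and $a'$ were not deleted before $xa$ and $xa'$ were both present. They were not deleted afterwards either, since these two arcs are rungs of these nodes and are kept.

There are at least $K^2$ nodes between them. These nodes are free, and each remains reflex as long as its two neighbors are present. So none of them is ever deleted. At the end, each of them has a rung, which is common and is not in $G$. Hence $u$ has decreased by at least $K^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
We may assume that Lemma \ref{lem:same} does not apply. As there are $2K$ points in $Z$ and $O(K)$ arches,
$$
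\sum_{a\in P}|\tau_U(a)\cap\tau_V(a)|=O(K^4).
$$
If $a$ is not held by opposite caps in $U$ and $V$, then its two traces lie in one cap, and
$$
|\tau_U(a)|+|\tau_V(a)|\leq K+|\tau_U(a)\cap\tau_V(a)|.
$$
The other points are covered by Lemma \ref{lem:opposite}, whose exceptions contribute $O(K^3)$ in total. So (\ref{eq:total}) is at most $(K+4)n+O(K^4)$. Consequently, for one of the two caps, say $X$, the sweeps of $U$ and of $V$ together take at most $Kn/2+O(n+K^4)$ flips. Perform these two sweeps, and then apply Lemma \ref{lem:finish} to $X$. We distinguish two cases.

\medskip
\noindent\underline{Case 1}: Both sweeps end with fewer than $K^2$ free nodes.

By Lemma \ref{lem:sweep}, only $O(K^2)$ non-common arcs are then incident to $X$. The last step takes $O(K^3)$ flips, and (b) holds.

\medskip
\noindent\underline{Case 2}: One of the sweeps ends with at least $K^2$ free nodes.

All the free nodes of its floor are reflex. By Lemma \ref{lem:floor}, the last step does not change this floor. At the end, each of these nodes has a rung, which is common and is not in $G$. The whole transformation took $O(Kn)$ flips, and (a) holds.
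\end{proof}

\subsection{Upper bounds for point sets and polygonal domains}

The upper bound in Theorem \ref{thm:main} follows from this stronger statement.

\begin{theorem}\label{thm:delta}
Any two triangulations $U$ and $V$ of a set of $n$ points in general position satisfy $\delta(U,V)\leq n^2/4+O(n^{7/4})$.
\end{theorem}
\begin{proof}
Fix $K=\lceil n^{1/4}\rceil$, and apply Proposition \ref{prop:round} repeatedly as long as at least $2K+3$ points remain. After each outcome (b), the cap is disjoint from $\Omega$, and we forget it by Lemma \ref{lem:forget}.

The quantity $u$ is initially less than $3n$ and never increases. So outcome (a) occurs at most $3n/K^2$ times, at a total cost of $O(n^2/K)$ flips. Outcome (b) occurs for sets of sizes $n,n-K,n-2K,\dots$, at a total cost of at most
$$
\sum_{0\leq i<n/K}\left(\frac{K(n-iK)}{2}+O(n+K^4)\right)\leq\frac{n^2}{4}+O\!\left(\frac{n^2}{K}+nK^3\right).
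$$
When fewer than $2K+3$ points remain, $O(K^2)$ further flips suffice by Lemma \ref{lem:finish}. All the error terms are $O(n^{7/4})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:domain}]
Extend two triangulations of $\Sigma$ to triangulations $U$ and $V$ of its vertex set, by adding the same arcs outside of $\Sigma$ to both. A path that keeps the common arcs stays within $\F(\Sigma)$, so it suffices to bound $\delta(U,V)$.

Suppose that a pair obtained by transforming $(U,V)$ has $c$ corners, and that its region $\Omega\subset\Sigma$ consists of $t$ triangles. The other angles of $\Omega$ exceed $\pi$. There is at most one of them at each point and none at a convex vertex of $\Sigma$, so there are at most $k$. Summing the angles yields $t\leq c+2k$.

Among the $3t$ sides of the triangles, $2u$ are non-common arcs. At least $c$ are common, because each corner is bounded by two such sides and each side has two ends. Hence $2u\leq3t-c$, and
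$$
u\leq c+3k.
$$
The same count, applied to $\Sigma$ and its boundary, shows that a triangulation of $\Sigma$ has at most $h+3k$ interior arcs. So $u\leq h+3k$ initially.

The weights of the corners sum to at most $4u$. We repeatedly clear a corner of least weight, which decreases $u$ and costs at most $4u/c\leq4+12k/c$ flips. While $u>15k$, we have $c>12k$, so each step costs at most $4$ flips. This phase takes at most $4h+12k$ flips.

We then continue as long as $c>k^{3/4}$. There are at most $15k$ such steps, and each costs at most $60k^{1/4}$ flips. At the end, $\Omega$ contains at most $k+k^{3/4}$ vertices. By Lemma \ref{lem:forget} and Theorem \ref{thm:delta}, another $k^2/4+O(k^{7/4})$ flips complete the path.
\end{proof}

\section{Lower bounds}

We recall the argument of \cite{HNU}. Consider a polygon bounded by two chains $A$ and $B$, with $r$ and $s$ segments, and by two segments that join their ends. Assume that every vertex of $A$ can be joined to every vertex of $B$ within the polygon, and that no diagonal has both ends on one chain.

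Every triangle in a triangulation of this polygon has exactly one side on $A$ or on $B$. Reading the triangles in order identifies the triangulations with the words made of $r$ letters $A$ and $s$ letters $B$. A flip exchanges two adjacent distinct letters. So the words $A^rB^s$ and $B^sA^r$ are at distance $rs$.

In the double chain, $A$ and $B$ are strictly convex, nearly flat, and bulge toward each other. Give them $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ points. No arc crosses a segment of either chain, so these segments belong to all the triangulations of the point set. Thus $D(n)\geq\lfloor(n-2)^2/4\rfloor$, which completes the proof of Theorem \ref{thm:main}.

Both the polygon between the chains and the punctured convex hull have $h=4$ and $k=n-4$. This completes the proof of Theorem \ref{thm:domain}.

\medskip
General position entered our upper bound through the fact that a chain bulges to only one side. A straight chain can be used from both sides, and this changes the constant. In the next statement collinear points are allowed, and triangulations must use all the points. Configurations of this kind appear among Eppstein's examples of sets with no empty pentagon \cite{Eppstein}.

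\begin{proposition}\label{prop:collinear}
For $m\geq2$, the flip-graph of the $n=4m+2$ points $(i,\pm(1+|i|))$, where $i$ is an integer with $|i|\leq m$, has diameter at least
$$
4m^2+2(m-1)^2=\frac{3}{8}n^2-O(n).
$$
\end{proposition}
\begin{proof}
The points lie on two V-shaped chains, whose segments are crossed by no arc. These chains cut the convex hull into a central polygon and two triangles. The central polygon is of the above type with $r=s=2m$.

Within each of the two triangles, the tip of the V can only be joined to its two neighbors. So the arc between these neighbors belongs to every triangulation. What remains of the triangle is of the above type with $r=s=m-1$. Each flip takes place in just one of the three polygons, so the distances add up.
\end{proof}

\section{Consequences and further questions}

Since $t\log(2/t)$ tends to $0$ with $t$, Theorem \ref{thm:funnel} gives a partial converse to the double chain construction.

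\begin{corollary}
For every $\varepsilon>0$ there is an $\eta>0$ with the following property. If the flip-graph of $n$ points in general position has diameter at least $\varepsilon n^2$, then these points contain a funnel of size at least $\eta n$. In particular, at least $\eta n$ of them are in convex position.
\end{corollary}

Typical point sets are far from this situation.

\begin{corollary}
Let $P$ consist of $n$ independent uniform points in a planar convex body. The expected diameter of $\F(P)$ is $O(n\log^2n)$.
\end{corollary}
\begin{proof}
Consider three of the points, $v$, $p$ and $q$. The inner points of a funnel with apex $v$ and ends $p$ and $q$ are vertices of the convex hull of $p$, $q$ and the points inside the triangle $vpq$. Condition on $v$, $p$, $q$ and on the number $m$ of points in this triangle. These $m$ points are independent and uniform in it.

Take affine coordinates with $v=(0,0)$, $p=(1,0)$ and $q=(0,1)$. For a uniform point $(s,t)$ of the triangle, the numbers $s$ and $t/(1-s)$ are independent. If both are smaller for a point $z'$ than for a point $z$, then $z$ is inside the triangle $z'pq$ and is not on the funnel.

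The number of inner points is therefore at most the number $R$ of left-to-right minima of a uniform random permutation of $m$ elements. The mean of $2^R$ is $\prod_{i=1}^m(1+1/i)=m+1\leq n$. By Markov's inequality and a union bound over $v$, $p$ and $q$, we have $f(P)\leq 6\log_2n+2$ with probability at least $1-n^{-2}$. In that event Theorem \ref{thm:funnel} gives the desired bound, and otherwise the diameter is at most $6n^2$.
\end{proof}

Several questions remain. The exponent $7/4$ comes from our choice of the size of the caps, and we do not expect it to be optimal.

\begin{conjecture}
$D(n)=n^2/4+O(n)$.
\end{conjecture}

The constant $1/4$ is the edge density of a balanced complete bipartite graph, and indeed the two halves of a double chain interact in all possible pairs. In Proposition \ref{prop:collinear}, four straight chains interact pairwise, which accounts for the constant $3/8$. We believe that five chains cannot do so.

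\begin{conjecture}
When collinear points are allowed, the largest diameter of the flip-graph of $n$ points in the plane is $(3/8+o(1))n^2$.
\end{conjecture}

Finally, we do not know whether the logarithm is needed in Theorem \ref{thm:funnel}. We have also made no attempt to optimize the coefficient of $h$ in Theorem \ref{thm:domain}, which is at least $2$ by \cite{STT}. Finding its best value for each fixed $k$ is the Euclidean form of the growth rate problem of \cite{PP17}.

\end{document}
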